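\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\AC}{\mathsf{AC}^0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Lower Bound for Circuits with One Layer of Counting Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an exponential lower bound for constant-depth circuits with any number of unnested threshold or symmetric gates of fan-in $N^{2-\varepsilon}$. The hard function is a regular language, and the bound on the fan-in is essentially optimal for it. It follows that in first-order logic with arbitrary numerical predicates, two nested counting quantifiers define a language that unnested ones cannot. The proof turns the circuit into a tensor decomposition, which is ruled out by a recent theorem from algebraic complexity.
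\end{abstract}

\section{Introduction}

Constant-depth circuits with AND and OR gates cannot count \cite{Has86}, and adding gates that count modulo one prime does not let them count modulo another \cite{Raz87,Smo87}. Much less is known once majority gates are allowed. A natural way to approach such circuits is to limit the number of majority gates on each path, and to allow AND and OR gates freely. Maciel and Th\'erien \cite{MT98} call this parameter the \emph{majority-depth}. Majority-depth one already suffices for all symmetric functions, for inner product modulo two and for integer multiplication, in each case with majority gates of linear fan-in.

Algebraic complexity has recently gained a strong lower bound method. The Euclidean pricing theorem of OpenAI \cite{OAI26} gives super-polynomial lower bounds for general arithmetic circuits, and exponential ones for non-commutative circuits (see \cite{Raz26}). It concerns exact identities between tensors. To use it against a boolean model, one has to extract such an identity from every circuit that computes the hard function.

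In this paper we do this for circuits of majority-depth one whose counting gates have subquadratic fan-in.

\subsection{Circuits with One Counting Layer}

We allow gates that are more general than majority.

\begin{definition}\label{def:model}
A \emph{counting gate} of fan-in $m$ reads $m$ distinct gates $z_1,\dots,z_m$, and is of one of two kinds. A \emph{threshold gate} tests whether $\sum_j c_jz_j\ge c_0$, where the $c_j$ are arbitrary reals. A \emph{symmetric gate} outputs $g(\sum_jc_jz_j)$, where the $c_j$ are non-negative integers and $g:\Z\to\{0,1\}$ is arbitrary. Its \emph{weight} is $\sum_jc_j$.

For a prime $p$, a \emph{$(p,m)$-circuit} consists of NOT gates, unbounded fan-in AND, OR and $\MOD_p$ gates, and counting gates of fan-in at most $m$. A gate is \emph{low} if the subcircuit rooted at it contains only variables, constants, and AND, OR and NOT gates. We require that every input of a counting gate be low.

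The \emph{depth} is the largest number of gates on a path, ignoring leaves and NOT gates. The \emph{size} is the number of gates, including the variables, plus the total weight of the symmetric gates.
\end{definition}

Thus a $(p,m)$-circuit has an $\AC$ circuit at the bottom, then a layer of counting gates, and an $\AC[p]$ circuit on top.

The classical lower bounds for $\AC$ with additional counting gates limit the \emph{number} of such gates. Aspnes, Beigel, Furst and Rudich \cite{ABFR94} allow one majority gate, and Beigel \cite{Bei94} allows $N^{o(1)}$. Gopalan and Servedio \cite{GS10} allow a few threshold gates, and Lovett and Srinivasan \cite{LS11} allow $N^{1-o(1)}$ symmetric gates in circuits of polynomial size. Williams \cite{Wil14} and Murray and Williams \cite{MW18} handle a full layer of threshold gates that read the variables, with hard functions in $\mathsf{NEXP}$ and $\mathsf{NQP}$. Recently, Tomar \cite{Tom26} gave lower bounds for inner product in models with composite moduli and threshold gates. Inner product is a single parity gate of fan-in $N$ over AND gates, so no model in which it is hard contains ours. To our knowledge, no function in $\mathsf P$ was known to require super-polynomial size in our model, even for $m=N$ and without $\MOD_p$ gates.

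For a prime $q$ and $x,y\in\{0,1\}^N$, let
\[
W_q(x,y)=1\quad\Longleftrightarrow\quad\sum_{1\le i\le j\le N}x_iy_j\equiv0\pmod q .
\]

\begin{theorem}\label{thm:main}
For all distinct primes $p,q$ and every $d\ge1$ there is a constant $c>0$ such that the following holds. For all $N$ and all $1\le m\le N^2$, every $(p,m)$-circuit of depth $d$ that computes $W_q$ has size at least
\[
2^{\,c\,(N^2/m)^{1/(6d+4)}}.
\]
\end{theorem}

For $m\le N^{2-\varepsilon}$ the bound is $2^{N^{\Omega(\varepsilon/d)}}$. In contrast, two layers of symmetric gates of fan-in $O(N)$ compute $W_q$ in polynomial size, with the first layer finding the prefix sums of $x$ modulo $q$.

The trade-off is tight apart from the constant multiplying $d$. To see this, split the products $x_iy_j$ into at most $t=\lceil N^2/m\rceil$ groups of size at most $m$. Compute the residue of each group with symmetric gates, and add the residues by the usual $\AC$ circuit of depth $d-2$. For $d\ge4$ this has size $N^{O(1)}2^{O(t^{1/(d-3)})}$.

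If the fan-in is not restricted, it is still at most the size, so Theorem~\ref{thm:main} gives a size lower bound of $\Omega(N^2/\log^{6d+4}N)$. We do not prove a super-polynomial bound in that case. The theorem does settle the corresponding question in logic, because a counting quantifier over one variable is a gate of linear fan-in. This is discussed in Section~\ref{sec:consequences}.

\subsection{Technique}

We first apply a random restriction. It turns the low gates into shallow decision trees. It also lets us reduce all the inputs of any one counting gate to literals, by querying a few more variables. For this each variable may stay alive with probability about $m^{-1/2}$, which is the source of the ratio $N^2/m$. The restricted function $W_q$ still contains an inner product of length about $N/\sqrt m$.

Next we replace the gates by polynomials, as in \cite{Raz87,Smo87}. This writes the Fourier matrix of $\Z_q^n$ as a matrix of low rank plus a sparse matrix. The connection between constant-depth computation and rigidity is due to Razborov \cite{Raz89}, and our treatment of threshold gates follows Alman and Williams \cite{AW17}.

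Finally, we view the matrix as a tensor at the corners of a thin rectangle. Both summands have a small Euclidean price, whereas three copies of the Fourier matrix produce two crossing wires, which cost more. The method of comparing crossing wires with a network through auxiliary sites comes from \cite{OAI26,Raz26}. The resulting rigidity bound (Theorem~\ref{thm:rigid}) serves here as a tool. We prove it for completeness and claim no priority for it.

Two results are used without proof: the pricing theorem and H\aa stad's switching lemma. All logarithms are to base $2$.

\section{Euclidean Prices and Rigid Matrices}\label{sec:algebra}

A \emph{placed tensor} is a tensor over a field $\F$ together with a point of the plane, called a \emph{site}, for each of its indices. Indices at the same site are read as a single index. A site whose space is one-dimensional may be added or removed. A \emph{wire} of dimension $r$ between $u$ and $v$ is the tensor $\sum_{k=1}^re_k\otimes e_k$, with its two indices at $u$ and $v$.

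We need the following planar case of the pricing theorem, in the form stated in \cite[Section 4, Theorems 1 and 2]{Raz26}.

\begin{theorem}[\cite{OAI26}]\label{thm:price}
For every field $\F$ there is a function $H$ from placed tensors to $\mathbb R_{\ge0}\cup\{-\infty\}$, equal to $-\infty$ exactly on zero tensors, with these properties.
\begin{enumerate}
\item $H(T\otimes T')=H(T)+H(T')$.
\item Applying a linear map to the whole space at a site does not increase $H$.
\item A wire of dimension $r$ between $u$ and $v$ has price $\|u-v\|\log r$.
\item If $T$ and $T'$ have the same format and placement, then $H(T+T')\le\max\{H(T),H(T')\}+\delta$, where $\delta$ is half the perimeter of the convex hull of the sites.
\end{enumerate}
\end{theorem}

Let $q$ be a prime, and let $\F$ be a field containing a primitive $q$-th root of unity $\omega$. In particular $q\neq0$ in $\F$. The \emph{Fourier matrix} is $M_n(a,b)=\omega^{\ip ab}$, for $a,b\in\Z_q^n$.

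\begin{theorem}\label{thm:rigid}
Let $160\le K\le n$ and $r\ge1$. Suppose that $M_n=L+E$, where $L$ has rank at most $r$ and $E$ has at most $2^{-K}q^{2n}$ non-zero entries. Then $\log r\ge\sqrt{Kn}/40$.
\end{theorem}

\begin{proof}
Put $\ell=n\log q$ and $\theta=\sqrt{K/(4\ell)}$, so that $\theta\le1$. Consider any translate of the rectangle with corners
\[
A=(0,0),\qquad B=(\theta,0),\qquad A'=(0,1),\qquad B'=(\theta,1).
\]
For a matrix $P$ indexed by $\Z_q^n\times\Z_q^n$, define
\[
T_P=\sum_{a,b}P(a,b)\,(e_a)_A\otimes(e_b)_B\otimes(e_a)_{A'}\otimes(e_b)_{B'},
\]
where the outer subscripts give the sites. Then $T_{M_n}=T_L+T_E$.

\begin{claim}\label{cl:upper}
$H(T_{M_n})\le2\ell+\theta\log r+2$.
\end{claim}

\begin{proof}
Write $L(a,b)=\sum_{k=1}^rf_k(a)g_k(b)$. Take wires $AA'$ and $BB'$ of dimension $q^n$, and a wire $AB$ of dimension $r$. Apply $e_a\otimes e_k\mapsto f_k(a)e_a$ at $A$ and $e_b\otimes e_k\mapsto g_k(b)e_b$ at $B$. The result is $T_L$, so $H(T_L)\le2\ell+\theta\log r$.

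If $E=0$ we are done. Otherwise let $\Sigma$ be its support, and let $U=(\theta/2,1/4)$ and $U'=(\theta/2,3/4)$. Take wires $AU$, $BU$, $A'U'$ and $B'U'$ of dimension $q^n$, and a wire $UU'$ whose basis is indexed by $\Sigma$. Map $e_a\otimes e_b\otimes e_s$ to the scalar $E(a,b)\cdot[s=(a,b)]$ at $U$, and to the scalar $[s=(a,b)]$ at $U'$. The result is $T_E$, so
\[
H(T_E)\le4\ell\sqrt{\tfrac1{16}+\tfrac{\theta^2}4}+\tfrac12\log|\Sigma|
\le(1+2\theta^2)\ell+\ell-\tfrac K2=2\ell .
\]
The claim follows from item 4 of Theorem~\ref{thm:price}, as $\delta=1+\theta\le2$.
\end{proof}

We now use a version of the standard identity that builds a swap from three controlled gates. Place copies of $T_{M_n}$ on the rectangles $[0,\theta]\times[j,j+1]$ for $j=0,1,2$, and take their tensor product. Each of the four sites at heights $1$ and $2$ carries two indices. Apply the map $e_u\otimes e_{u'}\mapsto\omega^{\ip u{u'}}$ at each of these sites.

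The remaining indices are $a$ at $(0,0)$, $b$ at $(\theta,0)$, $a'$ at $(0,3)$ and $b'$ at $(\theta,3)$. The corresponding entry is
\[
\omega^{\ip ab+\ip{a'}{b'}}\sum_{u,v\in\Z_q^n}\omega^{\ip uv+\ip u{a+a'}+\ip v{b+b'}}
=q^n\,\omega^{-\ip a{b'}}\,\omega^{-\ip{a'}b},
\]
because the sum over $u$ vanishes unless $v=-a-a'$. The matrix $(\omega^{-\ip ab})_{a,b}$ is invertible. Hence local maps turn this tensor into two wires of dimension $q^n$, along the diagonals of $[0,\theta]\times[0,3]$. By Claim~\ref{cl:upper},
\[
2\ell\sqrt{9+\theta^2}\le3\,(2\ell+\theta\log r+2).
\]
Since $\theta\le1$, we have $\sqrt{9+\theta^2}\ge3+0.15\,\theta^2$. Therefore
\[
\theta\log r\ge\frac{\theta^2\ell}{10}-2=\frac K{40}-2\ge\frac K{80}.
\]
Dividing by $\theta$ gives $\log r\ge\sqrt{K\ell}/40\ge\sqrt{Kn}/40$.
\end{proof}

\subsection{From Boolean Circuits to Matrices}

A function $f(x,y)$ has \emph{probabilistic rank} at most $r$ with error $\eta$ if there is a random matrix $P$, always of rank at most $r$, such that $\Pr[P(x,y)\ne f(x,y)]\le\eta$ for every $(x,y)$. Recall that rank is subadditive, and is submultiplicative under entrywise products.

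\begin{definition}
A $(p,m)$-circuit is \emph{$w$-simple} if the following two conditions hold.
\begin{enumerate}
\item Every low gate is computed by a decision tree of depth at most $w$.
\item For every counting gate there is a decision tree of depth at most $2w$, such that at each leaf every input of the gate becomes a constant or a literal.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rank}
Let $C(x,y)$ be a $w$-simple $(p,m)$-circuit of depth at most $d$ and size at most $S$, where $2^w\ge8S$. Then $C$ has probabilistic rank at most $2^{8w(7pw)^d}$ over $\F_p$, with error $2^{-2w}$.
\end{lemma}

\begin{proof}
We assign a random matrix to every gate. A NOT gate gets the all-ones matrix minus the matrix of its input, so a chain of NOT gates adds at most $1$ to the rank.

\emph{Low gates.} The indicator of a leaf of a decision tree has rank at most one. So a low gate has rank at most $2^w$, with no error.

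\emph{Counting gates.} Fix one of the at most $2^{2w}$ leaves of the tree of the gate. At this leaf, $\sum_jc_jz_j=u(x)+v(y)$, where $u$ collects the literals in $x$ and $v$ collects the other terms. For a symmetric gate, $u$ takes values in $\{0,\dots,S\}$, so the matrix $g(u(x)+v(y))$ has rank at most $S+1\le2^w$.

A threshold gate compares $u(x)$ with $c_0-v(y)$. These two functions take at most $2^{S+1}$ values in total. Replacing each value by its position in sorted order gives $(S+1)$-bit numbers $X(x)$ and $Y(y)$. With the most significant bit first,
\[
[X\ge Y]=[X=Y]+\sum_{k=1}^{S+1}[X_{<k}=Y_{<k}]\cdot X_k\cdot(1-Y_k).
\]
In each of these $S+2\le2^w$ equalities, apply a uniformly random function with $2^{4w}$ values to both sides. The resulting matrix has rank at most $2^{5w}$, and errs on each entry with probability at most $2^{-3w}$.

For either kind of gate, multiply by the indicator of the leaf and sum over the leaves. The rank is at most $2^{7w}$. The error is at most $2^{-3w}$, since each input reaches one leaf.

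\emph{Other gates.} A $\MOD_p$ gate is given exactly by $1-(\sum_jz_j)^{p-1}$. For an OR gate we use the polynomial of \cite{Raz87,Smo87},
\[
1-\prod_{i=1}^{3w}\Bigl(1-\bigl(\textstyle\sum_j\gamma_{ij}z_j\bigr)^{p-1}\Bigr),
\]
with independent uniform $\gamma_{ij}\in\F_p$. On each boolean input it errs with probability at most $p^{-3w}$. AND gates are handled by De Morgan's law. We apply these polynomials entrywise to the matrices of the inputs.

Suppose those matrices have rank at most $r$, where $r\ge2^{8w}$. Each linear combination has rank at most $S(r+1)\le r^2$, so each factor has rank at most $r^{2p}$. The gate and its negation therefore have rank at most $r^{6pw}+2\le r^{7pw}$. Starting from $r=2^{8w}$ and repeating at most $d$ times gives the rank bound.

On a fixed input, the output is correct unless some gate errs on the true values of its inputs. This has probability at most $S2^{-3w}\le2^{-2w}$.
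\end{proof}

\section{Simplifying the Circuit by a Random Restriction}\label{sec:restriction}

The random restriction $R_\xi$ leaves each variable \emph{live} independently with probability $\xi$, and gives the other variables uniform values. Applying $R_\xi$ and then $R_{\xi'}$ is the same as applying $R_{\xi\xi'}$.

The switching lemma \cite{Has86} states that if $f$ is a CNF or a DNF of width at most $w$, then under $R_\xi$ its decision tree depth is at least $t$ with probability at most $(5\xi w)^t$. It takes care of the low gates in the usual way.

\begin{claim}\label{cl:low}
Let $C$ have depth $d$ and size $S$, and let $\xi_1=(10w)^{-d}$. Except with probability $S2^{-w}$, every low gate of $C$ has a decision tree of depth at most $w$ under $R_{\xi_1}$.
\end{claim}

\begin{proof}
Apply $R_{1/(10w)}$ in $d$ rounds. Suppose that before round $j$, all low gates of depth less than $j$ have such trees. Then a low AND or OR gate of depth $j$ is a CNF or a DNF of width at most $w$. It fails to get such a tree in round $j$ with probability at most $2^{-w}$. Negations and further restrictions do not increase the depth of a tree, so a union bound completes the proof.
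\end{proof}

For the counting gates we need a common decision tree for all the inputs, as in the multi-switching lemmas of \cite{IMP12,Has14}. The exact dependence on $m$ matters here, so we give a direct encoding argument.

\begin{lemma}\label{lem:common}
Let $T_1,\dots,T_m$ be decision trees of depth at most $w$, and let $\xi_2=1/(4w\sqrt m)$. Except with probability $4^{-w}$, under $R_{\xi_2}$ there is a decision tree of depth at most $2w$ such that at each leaf, every $T_j$ computes a constant or a literal.
\end{lemma}

\begin{proof}
We may assume that no variable is repeated on a path of any $T_j$. Sample the restriction by choosing a uniform assignment $\sigma$ to all the variables and, independently, the set $\Lambda$ of live variables.

Define a decision tree $D$ that works in rounds. Call a variable \emph{open} if it is live and $D$ has not yet queried it. Suppose some $T_j$ has a path that contains two open variables and is consistent with the restriction and with the answers so far. Then $D$ picks such a path by a fixed rule, and queries its first two open variables. If there is no such path, $D$ stops. At that point each $T_j$ is constant or is determined by the first open variable it reads, as required.

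It remains to bound the probability that some branch of $D$ has at least $w$ rounds. For each of the first $w$ rounds on such a branch, record
\begin{itemize}
\item the index $j$,
\item the depths of the two queried variables on the chosen path,
\item the edge that the path takes at the first of them, and
\item the two answers.
\end{itemize}
There are at most $\bigl(m\binom w2\cdot2\cdot4\bigr)^w\le(4mw^2)^w$ records.

The record and $\sigma$ determine the $2w$ queried variables, without reference to $\Lambda$. Indeed, suppose the variables of the earlier rounds are known. Walk down $T_j$, using the recorded answers for those variables and $\sigma$ for all others. At the first recorded depth, note the variable and take the recorded edge. Continue as before to the second recorded depth, and note the variable there. This walk follows the chosen path, because none of the other variables it passes is open.

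So for fixed $\sigma$, a given record can occur only if $2w$ specified distinct variables all lie in $\Lambda$. The probability that some record occurs is at most $(4mw^2\xi_2^2)^w=4^{-w}$.
\end{proof}

Next we check that the function stays hard.

\begin{lemma}\label{lem:embed}
Suppose that $n=\lfloor\xi N/(260q^2)\rfloor-2$ is positive. With probability at least $15/16$, the restriction $R_\xi$ has the following property. For every $t\in\Z_q$ there are maps $a\mapsto x(a)$ and $b\mapsto y(b)$, from $\Z_q^n$ to assignments consistent with the restriction, such that
\[
W_q(x(a),y(b))=[\ip ab=t].
\]
\end{lemma}

\begin{proof}
Let $s=\lceil64q^2/\xi\rceil$ and $h=\lfloor N/(2s)\rfloor$. Take consecutive intervals $I_1,J_1,\dots,I_h,J_h$ of length $s$ in $\{1,\dots,N\}$. Call $k$ \emph{good} if at least $q^2$ variables $x_i$ with $i\in I_k$ are live, and at least $q^2$ variables $y_j$ with $j\in J_k$ are live.

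Each of these two counts has mean at least $64q^2\ge256$ and variance at most its mean. By Chebyshev's inequality, $k$ fails to be good with probability at most $1/32$. By Markov's inequality, at least $h/2$ indices are good with probability at least $15/16$. As $s\le65q^2/\xi$, we have $h/2\ge n+1$.

Keep $n+1$ good indices and rename them $1,\dots,n+1$, in order. Substitute the restriction into $\sum_{i\le j}x_iy_j$. Each live variable now has a linear coefficient. In each $I_k$ choose $q-1$ live $x$-variables whose coefficients have the same residue $\lambda_k$ modulo $q$. In each $J_k$ choose $q-1$ live $y$-variables whose coefficients have the same residue $\mu_k$. Set all other live variables to $0$, which does not change these coefficients.

Given $\alpha,\beta\in\{0,\dots,q-1\}^{n+1}$, set exactly $\alpha_k$ of the chosen variables in $I_k$ to $1$, and exactly $\beta_k$ of those in $J_k$. For $i\in I_k$ and $j\in J_l$, we have $i\le j$ if and only if $k\le l$. So modulo $q$ the sum equals
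\[
\ip{G\alpha}\beta+\ip\lambda\alpha+\ip\mu\beta+\kappa,
\]
where $G$ is the lower triangular all-ones matrix and $\kappa$ is a constant.

Put $\hat a=G\alpha+\mu$ and $\hat b=\beta+(G^{\mathsf T})^{-1}\lambda$. Both substitutions are bijections of $\Z_q^{n+1}$, and the sum becomes $\ip{\hat a}{\hat b}+\kappa'$ for a constant $\kappa'$. Taking $\hat a=(a,1)$ and $\hat b=(b,-\kappa'-t)$ makes it $\ip ab-t$.
\end{proof}

We can now combine the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All implied constants may depend on $p$, $q$ and $d$. Let $C$ be a $(p,m)$-circuit of depth $d$ and size $S\ge2$ that computes $W_q$. Set
\[
w=\lceil\log S\rceil+160+q,\qquad
\xi=\xi_1\xi_2=\frac1{(10w)^d\cdot4w\sqrt m},\qquad
n=\Bigl\lfloor\frac{\xi N}{260q^2}\Bigr\rfloor-2 .
\]
We claim that $n=O(w^{2d+1})$. This is clear if $n<w$, so assume that $n\ge w$.

Apply Claim~\ref{cl:low}, and then Lemma~\ref{lem:common} to the inputs of each counting gate. This shows that $C$ is $w$-simple under $R_\xi$, except with probability $S2^{-w}+S4^{-w}<1/4$. Hence some restriction makes $C$ $w$-simple and also has the property in Lemma~\ref{lem:embed}.

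Choosing rows and columns does not increase probabilistic rank. By Lemma~\ref{lem:rank}, each matrix $[\ip ab=t]$ therefore has probabilistic rank at most $2^{8w(7pw)^d}$ over $\F_p$, with error $2^{-2w}$.

Since $p\ne q$, some extension of $\F_p$ contains a primitive $q$-th root of unity $\omega$. Over this field,
\[
M_n(a,b)=\sum_{t\in\Z_q}\omega^t\,[\ip ab=t].
\]
So $M_n$ has probabilistic rank at most $r=q\cdot2^{8w(7pw)^d}$, with error $q2^{-2w}\le2^{-w}$. By averaging, some matrix of rank at most $r$ differs from $M_n$ in at most $2^{-w}q^{2n}$ entries. Theorem~\ref{thm:rigid} with $K=w$ gives
\[
\sqrt{wn}\le40\log r=O(w^{d+1}),
\]
which proves the claim.

It follows that $\xi N=O(w^{2d+1})$, that is, $N/\sqrt m=O(w^{3d+2})$. As $w=O(\log S)$, we get $\log S=\Omega\bigl((N^2/m)^{1/(6d+4)}\bigr)$.
\end{proof}

\section{Counting Quantifiers and Integer Multiplication}\label{sec:consequences}

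Consider first-order logic on words, with arbitrary numerical predicates on the positions. A \emph{counting quantifier} $Qz\,(\varphi_1,\dots,\varphi_h)$ binds one variable $z$. Its truth value is any function of the number of positions $z$ that satisfy each boolean combination of the $\varphi_i$, and of the values of the free variables. Examples are majority, $\exists^{\ge u}$, counting modulo any integer, and comparing the sizes of two sets.

Let $\mathcal L$ be the regular language of words over $\{\mathtt a,\mathtt b,\mathtt c\}$ that have an even number of pairs $i<j$ with $\mathtt a$ at position $i$ and $\mathtt b$ at position $j$. It is defined by two nested counting quantifiers:
\[
\mathrm{Even}\,j\ \bigl(\mathtt b(j)\wedge\mathrm{Odd}\,i\ (i<j\wedge\mathtt a(i))\bigr).
\]

\begin{corollary}
Every sentence that defines $\mathcal L$ has a counting quantifier in the scope of another one. This holds for any numerical predicates and any use of $\exists$ and $\forall$.
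\end{corollary}

\begin{proof}
Encode $(x,y)$ by a word of length $2N$. Position $2i-1$ holds $\mathtt a$ if $x_i=1$, position $2j$ holds $\mathtt b$ if $y_j=1$, and all other positions hold $\mathtt c$. This word is in $\mathcal L$ if and only if $W_2(x,y)=1$.

Translate the sentence into a circuit of constant depth, with a gate for each subformula and each assignment to its free variables \cite{BIS90}. A quantifier $Qz\,(\varphi_1,\dots,\varphi_h)$ becomes a symmetric gate with $2^h\cdot2N$ inputs, one for each position and each pattern of truth values of the $\varphi_i$. Give the $k$-th pattern the coefficient $(2N+1)^k$, so that the weighted sum determines all the counts. If the counting quantifiers are not nested, this is a $(3,O(N))$-circuit of polynomial size for $W_2$, contradicting Theorem~\ref{thm:main}.
\end{proof}

The theorem also separates two arithmetic problems. The product of two $\nu$-bit integers has circuits of constant depth and polynomial size with one counting layer of fan-in $\nu$. Symmetric gates compute the column sums of the school method, and the $O(\log\nu)$ numbers that result can be added in $\AC$ (see \cite{MT98,Vol99}). A third factor makes this impossible.

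\begin{corollary}
Fix an odd prime $p$, a depth $d$ and $\varepsilon>0$. Every $(p,\nu^{2-\varepsilon})$-circuit of depth $d$ that multiplies three $\nu$-bit integers has size $2^{\nu^{\Omega(1)}}$.
\end{corollary}

\begin{proof}
Let $B$ be the least power of two greater than $N^2$, and consider the product
\[
\Bigl(\sum_{i=1}^Nx_iB^i\Bigr)\Bigl(\sum_{j=1}^Ny_jB^{N-j}\Bigr)\Bigl(\sum_{k=0}^{N-1}B^k\Bigr).
\]
The factors fit in $\nu$ bits for some $N=\Theta(\nu/\log\nu)$. Viewed as a polynomial in $B$, the product has coefficients at most $N^2$, so there are no carries in base $B$. The coefficient of $B^N$ is $\sum_{i\le j}x_iy_j$. Thus one output bit is the negation of $W_2$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Open Problems}

The main remaining problem is to prove a super-polynomial lower bound, for a function in $\mathsf P$, when the counting gates may have any polynomial fan-in. A natural candidate against fan-in $N^{k-\varepsilon}$ is the parity of $\sum_{i_1\le\dots\le i_k}x^{(1)}_{i_1}\cdots x^{(k)}_{i_k}$. Our argument stops at $k=2$, because a gate of quadratic fan-in can compute an inner product on any set of live variables. For larger $k$ it seems that one needs a version of Theorem~\ref{thm:rigid} in which matrices of rank one are replaced by $k$-party cylinder intersections.

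It would also be interesting to separate two layers of counting quantifiers from three, and to find the right constant in the exponent of Theorem~\ref{thm:main}.

\end{document}
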